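\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}

\title[Decay estimates for Beam equations by distorted plane waves]
{Decay estimates for Beam equations in dimension three by distorted plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^1\to L^\infty$ estimates of Chen, Li, Soffer and Yao for the Beam equation
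$$u_{tt}+(\Delta^2+V)u=0$$
on $\R^3$. One argument covers a regular threshold and all three kinds of zero resonance. It shows that each distorted plane wave of $\Delta^2+V$ consists of a part that disperses like a free wave and at most a simple pole at zero frequency. The pole takes values in a finite-dimensional space of zero energy solutions, and it produces the finite rank corrections. The decay exponents $7,11,19,23$ previously required of $V$ in the four cases become $7,7,11,13$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $V$ be a real function on $\R^3$ with $|V(x)|\lesssim\la x\ra^{-\beta}$, where $\la x\ra=(1+|x|^2)^{1/2}$, and let $H=\Delta^2+V$. The Cauchy problem
\begin{equation*}
u_{tt}+Hu=0,\qquad u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1
\end{equation*}
is solved by $u=\cos(t\sqrt H)u_0+\frac{\sin(t\sqrt H)}{\sqrt H}u_1$. For $V=0$ the two propagators map $L^1$ to $L^\infty$ with norms of order $|t|^{-3/2}$ and $|t|^{-1/2}$. For $V\ne0$ the eigenfunctions of $H$ do not disperse, so one first applies the projection $P_{ac}(H)$ onto the absolutely continuous subspace. The decay of what remains depends on the solutions of $H\psi=0$, and Chen, Li, Soffer and Yao \cite{CLSY} obtained estimates in every case. Our aim is a simpler proof of their results.

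\subsection{Main results}
We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $V$. The inner product of $L^2=L^2(\R^3)$ is linear in its first argument. Put $W_\sigma=\bigcap_{s>\sigma}\la x\ra^{s}L^2$. As in \cite{CLSY}, the threshold is classified by the nonzero distributional solutions of $H\psi=0$. Zero is
\begin{itemize}
\item a \emph{regular point} if there is no such solution in $W_{3/2}$;
\item a \emph{resonance of the first kind} if there is one in $W_{3/2}$ but none in $W_{1/2}$;
\item a \emph{resonance of the second kind} if there is one in $W_{1/2}$ but none in $L^2$;
\item a \emph{resonance of the third kind} (an eigenvalue) if there is one in $L^2$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $V$ be real with $|V(x)|\lesssim\la x\ra^{-\beta}$, $\beta>7$, and suppose that $H$ has no positive eigenvalue. If zero is a regular point or a resonance of the first kind, then for all $t\neq0$
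\begin{equation*}
\big\|\cos(t\sqrt H)P_{ac}(H)\big\|_{L^1\to L^\infty}\lesssim|t|^{-\frac32},\qquad
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}P_{ac}(H)\Big\|_{L^1\to L^\infty}\lesssim|t|^{-\frac12}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm2}
Let $V$ be real with $|V(x)|\lesssim\la x\ra^{-\beta}$, and suppose that $H$ has no positive eigenvalue. Let zero be a resonance of the second kind and $\beta>11$, or of the third kind and $\beta>13$. Then for $t\ne0$ there are operators $F_t$, $G_t$ of uniformly bounded finite rank such that
\begin{equation}\label{FG}
\|F_t\|_{L^1\to L^\infty}\lesssim|t|^{-\frac12},\qquad \|G_t\|_{L^1\to L^\infty}\lesssim|t|^{\frac12},
\end{equation}
and
\begin{equation}\label{main}
\begin{split}
\big\|\cos(t\sqrt H)P_{ac}(H)-F_t\big\|_{L^1\to L^\infty}&\lesssim|t|^{-\frac32},\\
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}P_{ac}(H)-G_t\Big\|_{L^1\to L^\infty}&\lesssim|t|^{-\frac12}.
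\end{split}
\end{equation}
In particular, $\|\cos(t\sqrt H)P_{ac}(H)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ for $|t|\ge1$.
\end{theorem}

\begin{remark}
(i) These statements contain Theorems 1.1 and 1.3 of \cite{CLSY}, which assume $\beta>7,11,19,23$ in the four cases. We do not claim that our exponents are sharp.

(ii) The last bound of Theorem \ref{thm2} is printed in \cite{CLSY} with no restriction on $t$, but it has to be read as a large time bound. To see this, take $u\in C_c^\infty$ with $\la\cos(\Delta)u,u\ra\ne0$, and let $u_\epsilon=\epsilon^{-3/2}u(\cdot/\epsilon)$. As $\epsilon\to0$, the operators $\Delta^2+\epsilon^4V(\epsilon\,\cdot)$ converge in the norm resolvent sense to $\Delta^2$, which has no eigenvalue. Since $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$, it follows that
$$\la\cos(\epsilon^2\sqrt H)P_{ac}(H)u_\epsilon,u_\epsilon\ra\to\la\cos(\Delta)u,u\ra .$$
But $\|u_\epsilon\|_{L^1}^2=\epsilon^3\|u\|_{L^1}^2$, so the $L^1\to L^\infty$ norm is at least $c|t|^{-3/2}$ for small $t$.
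\end{remark}

\subsection{Further remarks and backgrounds}

\subsubsection{Related decay estimates}
Erdo\u{g}an, Green and Toprak \cite{EGT} classified the zero resonances of $H$ on $\R^3$ and estimated $e^{-itH}$. The Beam equation in dimensions one and two is treated in \cite{CWY,CCWY}. The bounds for wave operators in \cite{GG,MWY} give $L^p\to L^{p'}$ decay for a range of $p>1$, but they do not reach $p=1$. Positive eigenvalues can occur even for $V\in C_c^\infty$ \cite{FSWY}, so their absence must be assumed.

\subsubsection{Earlier methods}
The proof in \cite{CLSY}, like that in \cite{EGT}, expands the resolvent at zero by repeated use of the inversion lemma of Jensen and Nenciu \cite{JN}. Each kind of resonance has its own expansion, whose terms are estimated in turn on dyadic frequency intervals. Cheng, Huang, Huang and Zheng \cite{CHHZ}, in their study of higher order Schr\"odinger groups, replaced the iteration by the inversion of one rescaled block matrix. This expresses the resolvent as a double sum over projections. One must still estimate the resulting oscillatory integrals, and cancel the most singular term between the two boundary values of the resolvent.

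\subsubsection{Ideas taken from these and other works}
The idea of rescaling blocks and inverting once comes from \cite{CHHZ}, although our scaling is different. The threshold subspaces and the content of Lemma \ref{lem-zero} come from \cite{EGT}. Trading vanishing moments for powers of the frequency, after subtracting the kernel of $(\Delta^2)^{-1}$, is a device of \cite{EGT,CLSY}. The expansion in distorted plane waves goes back to Ikebe \cite{Ikebe} and, for higher order operators, to Agmon \cite{Agmon}, whose argument we also use at positive energies. Lemma \ref{lem-M} is a variant of the Wiener algebra form of van der Corput's lemma used in one dimension \cite{GS,EKMT}. We prove everything we need from these sources.

\subsection{The outline of the proof}
Throughout, $k=\lambda\omega$ with $\lambda>0$ and $\omega\in S^2$, and $e_k(x)=e^{ik\cdot x}$. Let $R_0(\lambda^4)=(\Delta^2-\lambda^4-i0)^{-1}$. Factoring $\Delta^2-\lambda^4=(-\Delta-\lambda^2)(-\Delta+\lambda^2)$ gives the kernel
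\begin{equation}\label{R0}
R_0(\lambda^4)(x,y)=\frac{F(\lambda|x-y|)}{\lambda},\qquad F(p)=\frac{e^{ip}-e^{-p}}{8\pi p}=\sum_{n\ge0}c_np^n .
\end{equation}
Write $V=Uv^2$, where $v=|V|^{1/2}$ and $U$ takes the values $\pm1$. The operator
$$M(\lambda)=U+vR_0(\lambda^4)v$$
is invertible on $L^2$ for $\lambda>0$, and the distorted plane waves are
\begin{equation}\label{phi}
\phi(\cdot,k)=e_k+\phi_{sc}(\cdot,k),\qquad \phi_{sc}(\cdot,k)=-R_0(\lambda^4)vM(\lambda)^{-1}ve_k .
\end{equation}
For a bounded Borel function $m$ with compact support in $(0,\infty)$,
\begin{equation}\label{expansion}
m(H)(x,y)=\frac1{(2\pi)^3}\int_{\R^3}m(|k|^4)\phi(x,k)\overline{\phi(y,k)}\,dk .
\end{equation}
These standard facts are proved in Proposition \ref{prop-exp}.

We introduce an algebra $\cA$ of amplitudes $a(k)$ that can be inserted in the Fourier integrals of the free propagators without loss of decay. We then prove that
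\begin{equation}\label{structure}
\begin{gathered}
\phi(x,k)=e^{ik\cdot x}+a(x,k)+\frac1{|k|}\sum_{n=1}^{d}b_n(k)\psi_n(x),\\
\sup_x\|a(x,\cdot)\|_{\cA}<\infty,\qquad \psi_n\in L^\infty,\qquad b_n\in\cA,\qquad b_n(k)=0\ \text{ for }|k|\ge2,
\end{gathered}
\end{equation}
with $d=0$ under the hypotheses of Theorem \ref{thm1}. Both theorems follow by inserting \eqref{structure} in \eqref{expansion}. The saving is that we solve the one equation $M(\lambda)f=ve_k$ instead of expanding $M(\lambda)^{-1}$. The inverse may be as large as $\lambda^{-4}$, whereas this solution is always $O(\lambda^{-1})$. No dyadic decomposition is needed, and no cancellation between boundary values has to be found.

Section \ref{sec-free} treats the free propagators with amplitudes. Sections \ref{sec-low} and \ref{sec-high} prove \eqref{structure} at low and high energy, and Section \ref{sec-high} ends with the proof of the theorems. The Appendix proves \eqref{expansion} and the facts we use about zero energy solutions.

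\section{The decay estimates for the free case}\label{sec-free}

For $b\in L^1_{loc}[0,\infty)$ let
$$[b]=\sup_{\rho,I}\Big|\int_Ie^{i\rho\lambda}b(\lambda)\,d\lambda\Big|,$$
where $\rho\in\R$ and $I\subset(0,\infty)$ is a bounded interval. For a measurable function $a$ on $(0,\infty)$, let $\|a\|_{\cM}$ be the least $C$ such that $|a|\le C$ and $[ab]\le C[b]$ whenever $[b]<\infty$. By its definition, this norm is submultiplicative and invariant under complex conjugation. It is at most $1$ for $e^{i\rho\lambda}$ and for the indicator function of an interval. By Fubini's theorem it obeys Minkowski's integral inequality.

For a $C^1$ function $g$ on $(0,\infty)$ with values in a Banach space, put $\|g\|_{BV}=\sup\|g\|+\int_0^\infty\|g'\|\,d\lambda$.

\begin{lemma}\label{lem-M}
{\rm(i)} $\big|\int_0^\Lambda e^{it\lambda^2}a(\lambda)\,d\lambda\big|\lesssim|t|^{-1/2}\|a\|_{\cM}$, uniformly in $\Lambda>0$ and $t\ne0$.

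{\rm(ii)} $\|g\|_{\cM}\le\|g\|_{BV}$ for scalar $g$. If $g$ is $L^2$-valued and $\|a(\cdot,z)\|_{\cM}\le w(z)$, then
$$\Big\|\int_{\R^3}a(\lambda,z)g(\lambda,z)\,dz\Big\|_{\cM}\le\|w\|_{L^2}\|g\|_{BV}.$$
\end{lemma}

\begin{proof}
The Fresnel integrals $\int_Ie^{is^2}ds$ are bounded uniformly in $I$. Completing the square gives $[e^{it\lambda^2}]\lesssim|t|^{-1/2}$, and (i) follows. For (ii), write
$$g(\lambda)=g(0+)+\int_0^\infty\mathbf 1_{(s,\infty)}(\lambda)g'(s)\,ds$$
and apply the inequalities of Minkowski and Cauchy--Schwarz.
\end{proof}

\begin{definition}
The class $\cA$ consists of the functions $a\in C^1(\R^3\setminus\{0\})$ with
$$\|a\|_{\cA}=\sup_{\omega\in S^2}\Big(\|a(\lambda\omega)\|_{\cM}+\sum_{j=1}^3\|\lambda(\partial_ja)(\lambda\omega)\|_{\cM}\Big)<\infty .$$
The class $\cB$ of $C^2$ functions with values in a Banach space is defined in the same way, with $BV$ in place of $\cM$.
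\end{definition}

A function of $\lambda$ is regarded as a radial function of $k$, so that $\lambda\nabla a=\omega\lambda a'(\lambda)$. By the Leibniz rule, both classes are closed under products. By Lemma \ref{lem-M}(ii), scalar functions in $\cB$ belong to $\cA$, and for $L^2$-valued $g$
\begin{equation}\label{pairing}
\Big\|\int_{\R^3}a(k,z)g(k,z)\,dz\Big\|_{\cA}\lesssim\|w\|_{L^2}\|g\|_{\cB}\qquad\text{if }\|a(\cdot,z)\|_{\cA}\le w(z).
\end{equation}

\begin{lemma}\label{lem-F}
For $j=0,1,2$ we have $\sup_{r\ge0}\|F^{(j)}(\lambda r)\|_{\cA}<\infty$.
\end{lemma}

\begin{proof}
Integrating along the segment from $-1$ to $i$, we have
$$F^{(j)}(p)=\frac1{8\pi}\int_{-1}^i\zeta^je^{\zeta p}d\zeta,\qquad
pF^{(j+1)}(p)=\frac{\zeta^{j+1}e^{\zeta p}}{8\pi}\Big|_{\zeta=-1}^{\zeta=i}-(j+1)F^{(j)}(p).$$
On this segment $\operatorname{Re}\zeta\le0$. So $e^{\zeta r\lambda}$ is the product of some $e^{i\rho\lambda}$ and a monotone function with values in $[0,1]$, and $\|e^{\zeta r\lambda}\|_{\cM}\le2$.
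\end{proof}

For $a=1$, the next proposition gives the free decay estimates.

\begin{proposition}\label{prop-free}
Let $a\in\cA$, $x\in\R^3$ and $t\neq0$, and let $\Lambda>0$ satisfy $\sin(t\Lambda^2)=0$. Then, with absolute constants,
\begin{align*}
\Big|\int_{|k|<\Lambda}\cos(t|k|^2)e^{ik\cdot x}a(k)\,dk\Big|&\lesssim|t|^{-\frac32}\|a\|_{\cA},\\
\Big|\int_{|k|<\Lambda}\frac{\sin(t|k|^2)}{|k|^2}e^{ik\cdot x}a(k)\,dk\Big|&\lesssim|t|^{-\frac12}\|a\|_{\cA}.
\end{align*}
\end{proposition}

\begin{proof}
Let $A(\lambda)=\int_{S^2}e^{i\lambda\omega\cdot x}a(\lambda\omega)\,d\omega$. The second integral is $\int_0^\Lambda\sin(t\lambda^2)A\,d\lambda$, and the first is
$$\int_0^\Lambda\cos(t\lambda^2)\lambda^2A\,d\lambda=-\frac1{2t}\int_0^\Lambda\sin(t\lambda^2)(A+\lambda A')\,d\lambda .$$
By Lemma \ref{lem-M}(i) it suffices to show $\|A\|_{\cM}+\|\lambda A'\|_{\cM}\lesssim\|a\|_{\cA}$. Minkowski's inequality bounds $A$, and also the part of $\lambda A'$ in which the derivative falls on $a$. For the other part, take spherical coordinates with polar angle $\theta$ measured from $x$, and note that
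$$\sin\theta\,\lambda\partial_\lambda e^{i\lambda|x|\cos\theta}=-\cos\theta\,\partial_\theta e^{i\lambda|x|\cos\theta}.$$
Integrate by parts in $\theta$. The boundary terms and the new integrand are bounded linear combinations of $e^{i\lambda\omega\cdot x}a(\lambda\omega)$ and $e^{i\lambda\omega\cdot x}\lambda(\partial_ja)(\lambda\omega)$, with coefficients independent of $\lambda$. Minkowski's inequality applies again.
\end{proof}

\section{Low energy estimates}\label{sec-low}

Set $N=2$ if zero is a regular point or a resonance of the first kind, $N=4$ for the second kind, and $N=5$ for the third kind. In all cases our hypothesis is $\beta>2N+3$, so we can fix $\delta\in(0,1)$ with
\begin{equation}\label{weight}
\la x\ra^{N+\delta}v\in L^2 .
\end{equation}

\subsection{The equation $M(\lambda)f=ve_k$ near zero}
By \eqref{R0}, the Taylor coefficients of $\lambda M(\lambda)$ up to order $N$ are
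$$M_1=T:=U+c_1v|x-y|v,\qquad M_n=c_nv|x-y|^nv\quad(0\le n\le N,\ n\ne1).$$
Here $v|x-y|^nv$ is the Hilbert--Schmidt operator with kernel $v(x)|x-y|^nv(y)$. We put $M_n=0$ for $n>N$. With $\varepsilon=e^{i\pi/4}$, the coefficients satisfy $c_0c_2c_4\ne0$ and
\begin{equation}\label{cn}
c_0=\varepsilon|c_0|,\quad c_1=-\frac1{8\pi},\quad c_2=\bar\varepsilon|c_2|,\quad c_3=0,\quad c_4=\varepsilon|c_4|,\quad c_5=\frac{c_1}{360}.
\end{equation}

\begin{definition}
For $0\le j\le3$ let $Z_j=\{f\in L^2:\int x^\alpha vf\,dx=0\text{ for }|\alpha|<j\}$. Define two decreasing chains of closed subspaces by
\begin{align*}
X_0&=L^2,& X_1&=\{f\in Z_1:Tf\in\C v\},& X_2&=Z_2\cap\ker T,& X_3&=\{0\},\\
Y_0&=L^2,& Y_1&=Z_1,& Y_2&=X_2,& Y_3&=Z_3\cap\ker T,
\end{align*}
and $Y_4=\{0\}$. Let $P_j$ $(0\le j\le2)$ and $Q_l$ $(0\le l\le3)$ be the orthogonal projections onto $X_j\ominus X_{j+1}$ and $Y_l\ominus Y_{l+1}$.
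\end{definition}

The spaces $X_1\supset X_2\supset Y_3$ are those denoted by $S_1L^2,S_2L^2,S_3L^2$ in \cite{EGT,CLSY}. They are finite-dimensional, since $T-U$ is compact. The following lemma, proved in the Appendix, relates them to zero energy solutions.

\begin{lemma}\label{lem-zero}
For $f\in X_2$, the function $\psi_f(x)=-c_1\int|x-z|v(z)f(z)\,dz$ is bounded and solves $H\psi_f=0$. If $N=2$ then $X_2=\{0\}$. If $N=4$ then $Y_3=\{0\}$. If $N=5$ then $\la M_5f,f\ra>0$ for $0\ne f\in Y_3$.
\end{lemma}

In particular, $j+l\le N$ whenever $P_j$ and $Q_l$ are both nonzero. We need two further properties of the $M_n$. The first is
\begin{equation}\label{orth}
\la M_nf,h\ra=0\qquad\text{for }f\in X_j,\ h\in Y_l,\ n<j+l .
\end{equation}
For even $n$, every monomial $x^\alpha y^\gamma$ of $|x-y|^n$ has $|\alpha|<l$ or $|\gamma|<j$, while $X_j\subset Z_j$ and $Y_l\subset Z_l$. For $n=3$ we have $M_3=0$. For $n=1$, either $Tf=0$, or $Th=0$, or $j=l=1$; in the last case $Tf\in\C v$ and $h\perp v$. This proves \eqref{orth}.

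For the second property, let $f\in Z_j$ and let $\mu_\alpha=\int x^\alpha vf\,dx$ denote its moments. The only parts of $|x-y|^2$ and $|x-y|^4$ that survive on $Z_1$ and $Z_2$, respectively, are $-2x\cdot y$ and $4(x\cdot y)^2+2|x|^2|y|^2$. Hence, for $2j\le N$,
\begin{equation}\label{positive}
\la M_{2j}f,f\ra=(-1)^jc_{2j}\,q_j(f),\qquad q_j(f)\ge\sum_{|\alpha|=j}|\mu_\alpha|^2\qquad(f\in Z_j).
\end{equation}

We now rescale the unknown along the first chain and the equation along the second:
\begin{equation}\label{L}
L(\lambda)=\Big(\sum_{l=0}^3\lambda^{-l}Q_l\Big)\,\lambda M(\lambda)\,\Big(\sum_{j=0}^2\lambda^{-j}P_j\Big),\qquad
L_0=\sum_{j,l}Q_lM_{j+l}P_j .
\end{equation}

\begin{lemma}\label{lem-L0}
The operator $L_0$ is invertible on $L^2$.
\end{lemma}

\begin{proof}
The operators $I-P_0$ and $I-Q_1$ have finite rank. So $L_0-U$ is compact, and it suffices to prove that $L_0$ is injective. Let $L_0g=0$ and $g_j=P_jg$. The vector $\sum_jM_{j+l}g_j$ is annihilated by $Q_l$, and it is orthogonal to $Y_{l+1}$ by \eqref{orth}. It is therefore orthogonal to $Y_l$. Since $M_3=0$, this means
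\begin{align}
M_0g_0+Tg_1+M_2g_2&=0,\label{e0}\\
Tg_0+M_2g_1&\perp Y_1,\label{e1}\\
M_2g_0+M_4g_2&\perp Y_2,\label{e2}\\
M_4g_1+M_5g_2&\perp Y_3.\label{e3}
\end{align}
By \eqref{cn} and \eqref{positive},
$$\la M_0g_0,g_0\ra=\varepsilon s_0,\qquad\la M_2g_1,g_1\ra=-\bar\varepsilon s_1,\qquad\la M_4g_2,g_2\ra=\varepsilon s_2,$$
where $s_j\ge0$, and $s_j=0$ only if $g_j\in Z_{j+1}$. (If $N=2$, then $g_2=0$.)

Testing \eqref{e1} with $g_1$ and \eqref{e2} with $g_2$ gives $\la Tg_0,g_1\ra=\bar\varepsilon s_1$ and $\la M_2g_0,g_2\ra=-\varepsilon s_2$. Since $T^*=T$ and $M_2^*=iM_2$, we obtain
$$\la Tg_1,g_0\ra=\varepsilon s_1,\qquad\la M_2g_2,g_0\ra=\overline{-i\varepsilon s_2}=\varepsilon s_2 .$$
Testing \eqref{e0} with $g_0$ now yields $\varepsilon(s_0+s_1+s_2)=0$. Thus $g_j\in Z_{j+1}$ for each $j$.

It follows that $M_0g_0=M_2g_2=0$, so \eqref{e0} reads $Tg_1=0$. Then $g_1\in X_2$, while $g_1\perp X_2$, so $g_1=0$. Next, \eqref{e1} gives $Tg_0\in\C v$. Then $g_0\in X_1$, while $g_0\perp X_1$, so $g_0=0$. Finally $g_2\in Y_3$, and \eqref{e3} gives $\la M_5g_2,g_2\ra=0$. By Lemma \ref{lem-zero}, $g_2=0$.
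\end{proof}

Fix a smooth function $\chi(\lambda)$ equal to $1$ for $\lambda\le1$ and to $0$ for $\lambda\ge2$.

\begin{proposition}\label{prop-solve}
There is an $L^2$-valued function $g\in\cB$, vanishing for $|k|\ge2$, such that
$$\chi(\lambda)M(\lambda)^{-1}ve_k=\sum_{j=0}^2\lambda^{1-j}P_jg(k).$$
\end{proposition}

\begin{proof}
Let $h_l(k,z)=\lambda^{-l}\big(e^{ik\cdot z}-\sum_{0\le n<l}(ik\cdot z)^n/n!\big)$. Since $Q_l$ annihilates $z^\alpha v$ for $|\alpha|<l$, we have $\lambda^{-l}Q_lve_k=Q_lvh_l$. By \eqref{L}, the identity therefore holds with
$$g(k)=\chi(\lambda)L(\lambda)^{-1}\sum_lQ_lvh_l(k,\cdot).$$
It remains to check that both $L^{-1}$ and $Q_lvh_l$ have finite $\cB$ norms over $0<\lambda\le2$.

Taylor's formula with integral remainder gives $|h_l|+|\partial_\lambda h_l|\lesssim\la z\ra^{l+1}$. Moreover,
$$\lambda\nabla_kh_0=i\lambda zh_0,\qquad\lambda\nabla_kh_l=-l\omega h_l+izh_{l-1}\quad(l\ge1).$$
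So $h_l$, $\lambda\nabla_kh_l$ and their $\lambda$-derivatives are $O(\la z\ra^{\max(l+1,2)})$. If $Q_l\neq0$, this exponent is at most $N$, and \eqref{weight} gives the claim for $Q_lvh_l$.

By \eqref{orth}, $L(\lambda)=\sum_{j+l\le N}Q_lM_{j+l}(\lambda)P_j$, where
$$M_m(\lambda)=\lambda^{-m}\Big(\lambda M(\lambda)-\sum_{n<m}\lambda^nM_n\Big).$$
Apart from a term $\lambda^{1-m}U$ when $m\le1$, this operator has kernel $v(x)r^mE_m(\lambda r)v(y)$, where $r=|x-y|$ and $E_m(p)=p^{-m}\big(F(p)-\sum_{n<m}c_np^n\big)$. The function $E_m$ is entire, and $F,F',F''$ are $O(1/p)$ as $p\to\infty$. Hence, for $p\ge0$,
$$|E_m(p)-c_m|+p|E_m'(p)|+p^2|E_m''(p)|\lesssim
\begin{cases}p,&m=0,\\ \min(p,1),&m\ge1.\end{cases}$$
At $p=\lambda r$, the right side times $r^m$ is $O(\lambda^\delta\la r\ra^{N+\delta})$. Taking Hilbert--Schmidt norms of the kernels and using \eqref{weight}, we get
$$\|L(\lambda)-L_0\|+\lambda\|L'(\lambda)\|+\lambda^2\|L''(\lambda)\|\lesssim\lambda^\delta .$$
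Thus $L$ extends continuously to $[0,2]$. It is invertible at $0$ by Lemma \ref{lem-L0}, and at $\lambda>0$ because $M(\lambda)$ is. So $L^{-1}$ is bounded on $[0,2]$. Differentiating the inverse gives $\|(L^{-1})'\|+\lambda\|(L^{-1})''\|\lesssim\lambda^{\delta-1}$, which is integrable on $(0,2]$.
\end{proof}

\subsection{The distorted plane waves at low energy}
Let $f_1,\dots,f_d$ be an orthonormal basis of $X_2$, and put $\psi_n=\psi_{f_n}\in L^\infty$ and $b_n(k)=\la g(k),f_n\ra$. Then $b_n\in\cA$ and $b_n(k)=0$ for $|k|\ge2$.

\begin{theorem}\label{thm-low}
Under the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2},
$$\sup_x\Big\|\chi(\lambda)\phi_{sc}(x,k)-\lambda^{-1}\sum_{n=1}^db_n(k)\psi_n(x)\Big\|_{\cA}<\infty .$$
\end{theorem}

\begin{proof}
By \eqref{R0}, \eqref{phi} and Proposition \ref{prop-solve},
\begin{equation}\label{low1}
\chi(\lambda)\phi_{sc}(x,k)=-\sum_{j=0}^2\int\lambda^{-j}F(\lambda|x-z|)\,v(z)\,[P_jg(k)](z)\,dz .
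\end{equation}
Since $P_jg\in Z_j$, we may change the $j$th kernel by a polynomial in $z$ of degree less than $j$. Let $\Phi(y)=\lambda^{-2}\big(F(\lambda|y|)-c_1\lambda|y|\big)$, which is a $C^2$ function of $y\in\R^3$, and put
\begin{align*}
K_0&=F(\lambda|x-z|),\\
K_1&=\lambda^{-1}\big(F(\lambda|x-z|)-F(\lambda|x|)\big)=\int_{|x|}^{|x-z|}F'(\lambda r)\,dr,\\
K_2&=\Phi(x-z)-\Phi(x)+z\cdot\nabla\Phi(x)=\int_0^1(1-\theta)\,z\cdot\nabla^2\Phi(x-\theta z)z\,d\theta .
\end{align*}
If $\Pi_y$ is the orthogonal projection of $\R^3$ onto $\R y$, then
$$\nabla^2\Phi(y)=F''(\lambda|y|)\,\Pi_y+\int_0^1F''(s\lambda|y|)\,ds\;(I-\Pi_y).$$
So Lemma \ref{lem-F} gives $\|K_j\|_{\cA}\lesssim|z|^j$ for $j=0,1,2$, uniformly in $x$. The term $c_1\lambda|y|$ removed in the definition of $\Phi$ contributes $\lambda^{-1}\psi_{P_2g(k)}(x)$ to \eqref{low1}. Hence
$$\chi(\lambda)\phi_{sc}(x,k)=\lambda^{-1}\sum_{n=1}^db_n(k)\psi_n(x)-\sum_{j=0}^2\int K_j\,v(z)\,[P_jg(k)](z)\,dz .$$
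Now apply \eqref{pairing} with $w=C\la z\ra^2v$.
\end{proof}

\section{High energy estimates and the proof of the main results}\label{sec-high}

Let $\widetilde\chi=1-\chi$.

\begin{theorem}\label{thm-high}
If $\beta>7$ and $H$ has no positive eigenvalue, then $\sup_x\|\widetilde\chi(\lambda)\phi_{sc}(x,k)\|_{\cA}<\infty$.
\end{theorem}

\begin{proof}
Let $\lambda\ge1$ and $0\le j\le2$. By \eqref{R0},
$$|\partial_\lambda^jR_0(\lambda^4)(x,y)|\lesssim\lambda^{-2}\big(|x-y|^{-1}+|x-y|\big).$$
Taking Hilbert--Schmidt norms gives $\|\partial_\lambda^j(M-U)\|\lesssim\lambda^{-2}$. Since $M(\lambda)$ is continuous and invertible and tends to $U$, its inverse is bounded on $[1,\infty)$. The identity $M^{-1}-U=-M^{-1}(M-U)U$ then gives $\|\partial_\lambda^j(M^{-1}-U)\|\lesssim\lambda^{-2}$. The $k$-derivatives of $ve_k$ of order at most two are bounded in $L^2$. So those of
$$\widetilde g(k)=\widetilde\chi(\lambda)\lambda^{-1}\big(M(\lambda)^{-1}-U\big)ve_k$$
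are $O(\lambda^{-3})$, and $\widetilde g\in\cB$. By \eqref{phi},
$$-\widetilde\chi(\lambda)\phi_{sc}(x,k)=\int F(\lambda|x-z|)v(z)\widetilde g(k,z)\,dz+\int F(\lambda|x-z|)\frac{\widetilde\chi(\lambda)e^{ik\cdot z}}{\lambda}V(z)\,dz .$$
The first term is bounded in $\cA$ by Lemma \ref{lem-F} and \eqref{pairing}. The functions $\widetilde\chi$, $\widetilde\chi/\lambda$ and $\lambda(\widetilde\chi/\lambda)'$ have finite $BV$ norms, so $\|\widetilde\chi\lambda^{-1}e^{ik\cdot z}\|_{\cA}\lesssim\la z\ra$. As $\la z\ra V\in L^1$, the second term is bounded in $\cA$ as well.
\end{proof}

\begin{proof}[\bf The proof of Theorems \ref{thm1} and \ref{thm2}]
Theorems \ref{thm-low} and \ref{thm-high} give \eqref{structure} with $d=\dim X_2$. Write it as $\phi=\phi_0+\lambda^{-1}b$, where $\phi_0=e^{ik\cdot x}+a$ and $b=\sum b_n\psi_n$. Then
$$\phi(x,k)\overline{\phi(y,k)}=\phi_0(x,k)\overline{\phi_0(y,k)}+\lambda^{-2}B(x,y,k),$$
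where
$$B(x,y,k)=b(x,k)\overline{b(y,k)}+\lambda b(x,k)\overline{\phi_0(y,k)}+\lambda\phi_0(x,k)\overline{b(y,k)} .$$
The function $B$ vanishes for $\lambda\ge2$, and $\|B(x,y,\lambda\omega)\|_{\cM}\lesssim1$ uniformly in $x,y,\omega$. Define
\begin{align*}
F_t(x,y)&=\frac1{(2\pi)^3}\int_{S^2}\int_0^2\cos(t\lambda^2)B(x,y,\lambda\omega)\,d\lambda\,d\omega,\\
G_t(x,y)&=\frac1{(2\pi)^3}\int_{S^2}\int_0^2\frac{\sin(t\lambda^2)}{\lambda^2}B(x,y,\lambda\omega)\,d\lambda\,d\omega .
\end{align*}
Every term of $B$ has the form $\psi_n(x)$ times a function of $(y,k)$, or $\overline{\psi_n(y)}$ times a function of $(x,k)$. So $F_t$ and $G_t$ have rank at most $2d$. The bounds \eqref{FG} follow from Lemma \ref{lem-M}(i) and from $\int_0^\infty\lambda^{-2}|\sin(t\lambda^2)|\,d\lambda=C|t|^{1/2}$.

Fix $t\ne0$, and take $\Lambda>2$ with $\sin(t\Lambda^2)=0$. Since $|\phi|^2\lesssim1+|k|^{-2}$, dominated convergence extends \eqref{expansion} to bounded $m$ that vanish outside $(0,\Lambda^4)$. Thus $\cos(t\sqrt H)\mathbf 1_{(0,\Lambda^4)}(H)-F_t$ has kernel
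$$\frac1{(2\pi)^3}\int_{|k|<\Lambda}\cos(t|k|^2)\big(e^{ik\cdot x}+a(x,k)\big)\big(e^{-ik\cdot y}+\overline{a(y,k)}\big)\,dk .$$
Proposition \ref{prop-free} bounds each of the four terms by $C|t|^{-3/2}$, uniformly in $x,y,\Lambda$. In the same way it bounds the kernel of $\frac{\sin(t\sqrt H)}{\sqrt H}\mathbf 1_{(0,\Lambda^4)}(H)-G_t$ by $C|t|^{-1/2}$. As $\Lambda\to\infty$ through such values, $\mathbf 1_{(0,\Lambda^4)}(H)\to P_{ac}(H)$ strongly. Testing against functions in $L^1\cap L^2$ gives \eqref{main}, which proves Theorem \ref{thm2}.

Under the hypotheses of Theorem \ref{thm1}, Lemma \ref{lem-zero} gives $d=0$, so $F_t=G_t=0$.
\end{proof}

\section{Appendix}

\subsection{The expansion in distorted plane waves}

\begin{proposition}\label{prop-exp}
Let $\beta>7$ and suppose that $H$ has no positive eigenvalue. Then $M(\lambda)$ is invertible for every $\lambda>0$, $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$, and \eqref{expansion} holds.
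\end{proposition}

\begin{proof}
For an operator $R$, write $\im R=(R-R^*)/2i$. By \eqref{R0},
\begin{equation}\label{ImR0}
\im R_0(\lambda^4)(x,y)=\frac{\sin(\lambda|x-y|)}{8\pi\lambda^2|x-y|}=\frac1{32\pi^2\lambda}\int_{S^2}e^{i\lambda\omega\cdot(x-y)}d\omega .
\end{equation}
Suppose $M(\lambda)f=0$. Then $\im\la M(\lambda)f,f\ra=0$, so by \eqref{ImR0} the Fourier transform $\widehat{vf}$ vanishes on the sphere $|\xi|=\lambda$. It is bounded and Lipschitz, because $\la x\ra vf\in L^1$. Hence $\widehat{vf}/(|\xi|^4-\lambda^4)\in L^2$, and by dominated convergence $u=-R_0(\lambda^4)vf$ belongs to $L^2$. We have $vu=Uf$, so $(\Delta^2-\lambda^4)u=-vf=-Vu$. The hypothesis forces $u=0$, and then $f=0$. As $M(\lambda)-U$ is compact, $M(\lambda)$ is invertible.

Formula \eqref{R0} also holds for $0<\arg\lambda<\pi/2$, and $F$ is bounded on the closed first quadrant. So $M(\lambda)$ is norm continuous up to the positive axis, and invertible near it. For such nonreal $\lambda$, put $\Omega=I-R_0(\lambda^4)vM(\lambda)^{-1}v$. Applying $H-\lambda^4$ to $\Omega R_0(\lambda^4)$ shows that $R_V:=(H-\lambda^4)^{-1}=\Omega R_0$. Therefore
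$$\im R_V=(\im\lambda^4)R_VR_V^*=\Omega(\im R_0)\Omega^* .$$
Let $u\in L^1\cap L^2$. As $\lambda$ approaches the positive axis, $\Omega^*u$ converges in $L^1$ and the kernel of $\im R_0$ converges boundedly. So $\la\im R_Vu,u\ra$ extends continuously to $\lambda>0$. By \eqref{ImR0} and the identity $\Omega e_k=\phi(\cdot,k)$, its value there is
$$\frac1{32\pi^2\lambda}\int_{S^2}|\la u,\phi(\cdot,\lambda\omega)\ra|^2d\omega .$$
By Stone's formula, the spectral measure of $u$ on $(0,\infty)$ is this function times $\pi^{-1}4\lambda^3d\lambda$. In particular it is absolutely continuous there, and polarization gives \eqref{expansion}. The negative spectrum is discrete by Weyl's theorem, so $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$.
\end{proof}

\subsection{The threshold spectral subspaces}

\begin{proof}[\bf The proof of Lemma \ref{lem-zero}]
Let $K$ be smooth away from the origin and homogeneous of degree $s\ge1$. If $f\in Z_j$ with $j\ge1$ and $\max(s,j)\le N$, then
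\begin{equation}\label{far}
|K*(vf)(x)|\lesssim\la x\ra^{s-j}.
\end{equation}
Indeed, $\la z\ra^Nvf\in L^1$ by \eqref{weight}, which settles $|x|\le1$. For $|x|\ge1$, we may subtract from $K(x-z)$ its Taylor polynomial of degree $j-1$ at $z=0$. The difference is $O(|x|^{s-j}\la z\ra^{\max(s,j)})$, by Taylor's theorem when $|z|\le|x|/2$ and term by term otherwise. This proves \eqref{far}.

Let $0\ne f\in X_2$ and $\psi=\psi_f$. The equation $Tf=0$ says that $Uf=v\psi$, so $\psi\ne0$ and $vf=V\psi$. Since $c_1|x|$ is a fundamental solution of $\Delta^2$, we get $\Delta^2\psi=-vf=-V\psi$. By \eqref{far}, $|\psi|\lesssim\la x\ra^{-1}$, so $\psi\in L^\infty\cap W_{1/2}$. This is impossible when $N=2$. If moreover $f\in Y_3$, then \eqref{far} gives $|\psi|\lesssim\la x\ra^{-2}$, so $\psi\in L^2$. This is impossible when $N=4$.

Finally let $N=5$ and $0\ne f\in Y_3$, and put $w=c_5|\cdot|^5*(vf)\in C^4(\R^3)$. Since $\Delta^2|x|^5=360|x|$, \eqref{cn} gives $\Delta^2w=-\psi$. By \eqref{far}, $|\partial^\alpha w|\lesssim\la x\ra^{2-|\alpha|}$ for $|\alpha|\le3$. With $\eta_R(x)=\chi(|x|/R)$, we obtain
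$$\int\eta_Rw\,\overline{vf}\,dx=-\int\Delta^2(\eta_Rw)\,\overline\psi\,dx=\int\eta_R|\psi|^2dx+O(R^{-1}),$$
because the terms containing a derivative of $\eta_R$ are $O(R^{-4})$ on a set of volume $O(R^3)$. Letting $R\to\infty$ gives $\la M_5f,f\ra=\|\psi\|_{L^2}^2>0$.
\end{proof}

\end{document}
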